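\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\et}{\eta}
\newcommand{\ld}{\lambda}
\newcommand{\sm}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\ps}{\psi}
\newcommand{\om}{\omega}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{Z}}_{>0}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\I}{\infty}
\newcommand{\supp}{\operatorname{supp}}
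\newcommand{\card}{\operatorname{card}}
\newcommand{\pt}{\mathbin{\widehat{\otimes}}}
\newcommand{\Fr}[1]{F^{#1}_{\mathrm{r}}}
\newcommand{\OP}[2]{{\mathcal{O}}_{#1}^{#2}}

\title[Groupoid algebras on $L^p$~spaces]{Amenability and pure
infiniteness of groupoid algebras on $L^p$~spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that, for $1 \leq p \leq \infty$, the reduced $L^p$~operator
algebra of a twisted \'etale groupoid is amenable as a Banach algebra
if and only if the groupoid is amenable, and that it then has an
approximate diagonal bounded by~$1$. The same holds for the completion
in the $I$-norm. The groupoid need not be Hausdorff or second countable.

We also consider pure infiniteness with the best possible constant:
for $\| a \| = 1$, one asks for $x a y = 1$ with $\| x \| \cdot \| y \|$
arbitrarily close to~$1$. For $p \in [1, \infty) \setminus \{ 2 \}$, we
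determine the twisted Hausdorff \'etale groupoids with compact unit
space whose algebras are amenable and have this property. The
$L^p$~Cuntz algebras are examples, which settles a question of Daws and
Horv\'ath on their ultrapowers.
\end{abstract}

\maketitle

Phillips proved in~\cite{Ph2} that, for $d \geq 2$ and $p \in [1, \I)$,
the $L^p$~Cuntz algebra $\OP{d}{p}$ is purely infinite, simple, and
amenable. Here a unital Banach algebra $A \not\cong \C$ is called purely
infinite if for each nonzero $a \in A$ the equation $x a y = 1$ has a
solution. The algebra $\OP{d}{p}$ is the reduced $L^p$~operator algebra
$\Fr{p} (G)$ of an \'etale groupoid~\cite{GL}. In this paper we ask for
which groupoids~$G$, and twists~$\cL$, the conclusions of Phillips's
theorem hold, and with which constants. We say that $A$ is $1$-amenable
if it has an approximate diagonal bounded by~$1$, and $1$-purely
infinite if $\| x \| \cdot \| y \|$ can always be taken arbitrarily
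close to $\| a \|^{-1}$. Neither constant can be lowered. We prove the
following.
\begin{itemize}
\item
For every twisted \'etale groupoid and every $p \in [1, \I]$, the
algebra $\Fr{p} (G, \cL)$ is amenable if and only if $G$ is amenable,
and in this case it is $1$-amenable. (See Theorem~\ref{T:Amen} and
Corollary~\ref{C:Amen}.)
\item
Let $G$ be Hausdorff, with compact unit space, and not a single point.
For $p \in [1, \I) \setminus \{ 2 \}$, the algebra $\Fr{p} (G, \cL)$ is
amenable and $1$-purely infinite if and only if $G$ is amenable and
topologically free and the unit space can be compressed into each of its
nonempty open subsets. (See Definition~\ref{D:Comp} and
Theorem~\ref{T:Char}.)
\item
The algebra $\OP{d}{p}$ is $1$-amenable and $1$-purely infinite. Its
ultrapowers are purely infinite and simple, and every nonzero
contractive homomorphism from it to any Banach algebra is isometric.
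(See Corollary~\ref{C:Cuntz}.)
\item
Let $G$ be second countable, Hausdorff, and ample, with compact unit
space, and let $p \in [1, \I)$. Then $\Fr{p} (G)$ is purely infinite,
simple, and amenable if and only if $G$ is amenable, minimal, and
topologically free and has no invariant probability measure. Both
constants are then~$1$. (See Theorem~\ref{T:Ample}.)
\end{itemize}
The last result, unlike the others, depends on a recent comparison
theorem of Liu, Ma, and Wu~\cite{LMW}, proved for principal groupoids by
Elek and Tim\'ar~\cite{ET}. For groupoids which are not ample, we do not
characterize pure infiniteness without control of the norms. See
Question~\ref{Q:Last}.

For $p = 2$ and Hausdorff~$G$, the first result is known. Amenability of
$G$ is equivalent to nuclearity of its reduced C*-algebra
\cite{ADR, Tk}, and nuclearity is equivalent to amenability by theorems
of Connes~\cite{Cn} and Haagerup~\cite{Hg}. This route depends on
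von Neumann algebras and is not available for other~$p$. The proof
in~\cite{Ph2} adapts Rosenberg's argument~\cite{Rs} for crossed products
by an endomorphism, and actions of amenable groups are covered
by~\cite{JHP}. For an action of an arbitrary discrete group on a compact
space, Awazu~\cite{Aw} characterizes amenability of the action by a
weakened form of amenability for Banach algebras, and asks about
approximate diagonals and about groupoids. His algebra
$C (X, l^1 (\Gamma))$ is our $\Fr{\I} (G)$, so for it no weakening is
needed. For $l^p$~uniform Roe algebras, a different property,
$p$-nuclearity, is obtained from property~A in~\cite{Ch}.

The simplicity and pure infiniteness parts of Phillips's theorem have
been extended to graph algebras in~\cite{CMR}, and to twisted \'etale
groupoids by Bardadyn, Kwa\'sniewski, and McKee~\cite{BKM2}. The latter
paper characterizes simplicity for amenable groupoids, and gives
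sufficient conditions for pure infiniteness, with no bound on
$\| x \| \cdot \| y \|$. Daws and Horv\'ath~\cite{DH} showed that a
uniform bound is equivalent to pure infiniteness of the ultrapowers and
that it is not automatic. They left open whether $\OP{2}{p}$ has one.

Our approximate diagonals are versions of the formal sum
$\sum_{\gm} m (\gm) \, \dt_{\gm} \otimes \dt_{\gm^{-1}}$, with $m$ an
approximately invariant mean. The difficulty is that amenability of $G$
controls $m$ only along the range fibers, while the projective norm of
this sum also involves the source fibers. In Lemma~\ref{L:TwoSided} we
convolve $m$ with a reversed Markov kernel, built from $m$ and its own
error terms, and obtain control along both. A Borel form of K\H{o}nig's
edge coloring theorem then gives the constant~$1$.

Section~\ref{S:Plm} recalls the definitions. Section~\ref{S:Borel}
contains the coloring argument, and places Borel sections in the second
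dual of the algebra. Amenability is treated in Section~\ref{S:Amen}.
In Section~\ref{S:PI} we prove $1$-pure infiniteness and apply both
results to $\OP{d}{p}$. The converse statements about pure infiniteness
are in Section~\ref{S:Char}.

All scalars are complex.

\begin{ntn}
We write $q$ for the exponent conjugate to~$p$, and $1_E$ for the
characteristic function of~$E$. For a Banach algebra~$A$, we denote by
$A \pt A$ the projective tensor product and by
$\pi \colon A \pt A \to A$ the multiplication map. The second dual
$A^{**}$ carries the first Arens product.
\end{ntn}

\section{Preliminaries}\label{S:Plm}

In this section we fix notation for twisted groupoids and their
algebras, following~\cite{BKM1}, and recall the two notions of
amenability.

Throughout, $G$ is an \'etale groupoid with locally compact Hausdorff
unit space~$X$ and with range and source maps $r$ and~$s$. We set
$G^z = r^{-1} (z)$ and $G_z = s^{-1} (z)$. A \emph{bisection} is a set
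on which $r$ and $s$ are injective. A set is \emph{precompact} if it is
contained in a compact subset of~$G$. A \emph{twist} $\cL$ is a Fell
line bundle over~$G$, with $\cL |_X = X \times \C$. It is omitted from
the notation when trivial. Trivializations are always given by
continuous sections of modulus one. Every precompact Borel set is a
finite disjoint union of Borel sets, each contained in an open bisection
over which $\cL$ is trivial.

\begin{ntn}
Let $C_c (G, \cL)$ be the linear span of the spaces $C_c (U, \cL)$ for
open bisections~$U$, sections being extended by zero. This is the usual
space if $G$ is Hausdorff. Let $\cB (G, \cL)$ be the space of bounded
Borel sections which vanish off a precompact set. Both are *-algebras,
with
\[
(a b) (\gm) = \sum_{\af \bt = \gm} a (\af) b (\bt)
\qquad {\mbox{and}} \qquad
a^* (\gm) = a (\gm^{-1})^*.
\]
A bounded Borel function $h$ on $X$ acts on $\cB (G, \cL)$ by
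$(h a) (\gm) = h (r (\gm)) a (\gm)$ and
$(a h) (\gm) = a (\gm) h (s (\gm))$. We write $f * g$ for convolution in
$\cB (G)$, and $f \cdot a$ for the pointwise product of a function and a
section. For $f \in \cB (G)$ and $z \in X$, set
\[
(R f) (z) = \sum_{\gm \in G^z} f (\gm)
\qquad {\mbox{and}} \qquad
(S f) (z) = \sum_{\gm \in G_z} f (\gm).
\]
The \emph{$I$-norm} is
$\| a \|_I = \max \big( \sup R |a|, \, \sup S |a| \big)$.
\end{ntn}

\begin{dfn}
Let $p \in [1, \I]$. For $a \in C_c (G, \cL)$ and $z \in X$, let
$\ld_z (a)$ be left convolution by $a$ on $l^p (G_z, \cL)$, and set
$\| a \|_{(p)} = \sup_{z} \| \ld_z (a) \|$. The completions of
$C_c (G, \cL)$ in $\| \cdot \|_{(p)}$ and in $\| \cdot \|_I$ are denoted
by $\Fr{p} (G, \cL)$ and $F_I (G, \cL)$.
\end{dfn}

We have $\| a \|_{\I} \leq \| a \|_{(p)} \leq \| a \|_I$, with equality
when $a$ is supported on a bisection. The entry of $\ld_z (a)$ at
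$(\af, \bt)$ has modulus $| a (\af \bt^{-1}) |$. Looking at the column
and the row indexed by~$z$, we get
\begin{equation}\label{E:RowCol}
\| a |_{G_z} \|_p \leq \| a \|_{(p)}
\qquad {\mbox{and}} \qquad
\| a |_{G^z} \|_q \leq \| a \|_{(p)}.
\end{equation}

\begin{dfn}\label{D:Mean}
Let $K \subset G$ be compact and let $\ep > 0$. A
\emph{$(K, \ep)$-mean} is a nonnegative $m \in \cB (G)$ such that
$R m \leq 1$ and, for all $g \in K$,
\[
(R m) (r (g)) \geq 1 - \ep
\qquad {\mbox{and}} \qquad
\sum_{\gm \in G^{r (g)}} | m (g^{-1} \gm) - m (\gm) | \leq \ep.
\]
We call $G$ \emph{amenable} if there is a $(K, \ep)$-mean for all $K$
and~$\ep$.
\end{dfn}

For Hausdorff~$G$, the usual definition of topological
amenability~\cite{ADR} asks for $m \in C_c (G)$. The two definitions
agree; see Remark~\ref{R:Cts}.

\begin{dfn}
An \emph{approximate diagonal} for a Banach algebra $A$ is a bounded net
$(M_i)$ in $A \pt A$ such that $a M_i - M_i a \to 0$ and
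$\pi (M_i) a \to a$ for all $a \in A$. We call $A$ \emph{amenable} if it
has one, and \emph{$1$-amenable} if it has one bounded by~$1$.
\end{dfn}

A \emph{virtual diagonal} is an element $M \in (A \pt A)^{**}$ with
$a M = M a$ and $\pi^{**} (M) a = a$ for all $a \in A$. By Johnson's
argument, using the theorems of Goldstine and Mazur, a virtual diagonal
of norm at most~$1$ gives an approximate diagonal bounded by~$1$. (See
the proof of Theorem~2.2.4 of~\cite{Rn}.)

\section{Borel sections and bisections}\label{S:Borel}

We show here that the $I$-norm can be computed by decomposing into
bisections. The proof follows the classical proof of K\H{o}nig's theorem
by repeated halving along paths and cycles, with random cuts to keep the
sets Borel. A related approximate K\H{o}nig theorem, relative to a
measure, is in~\cite{Gr}. We use Proposition~4.6 of~\cite{KST}: a Borel
graph of bounded degree on a standard Borel space has a Borel proper
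coloring with finitely many colors.

\begin{lem}\label{L:Split}
Let $E \subset G$ be a precompact Borel set and let $\ep > 0$. Then there
are a finite probability space $\Omega$ and, for $\om \in \Omega$,
disjoint Borel sets $E_0^{\om}, E_1^{\om} \subset E$, such that:
\begin{enumerate}
\item
Each $\gm \in E$ is in $E_0^{\om} \cup E_1^{\om}$ with probability at
least $1 - \ep$.
\item
$R 1_{E_i^{\om}} \leq \lceil \frac{1}{2} R 1_E \rceil$ and
$S 1_{E_i^{\om}} \leq \lceil \frac{1}{2} S 1_E \rceil$
for all $i$ and~$\om$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a Borel function $j \colon E \to \{ 1, 2, \ldots, n \}$ each of
whose level sets lies in an open bisection. For $z \in X$, list
$E \cap G^z$ in increasing order of~$j$, and pair the first element with
the second, the third with the fourth, and so on. This defines a Borel
involution $\sm$ of~$E$, which fixes the unpaired elements. The source
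fibers give an involution $\tau$ in the same way. For~(2), it suffices
that neither set contain a pair for $\sm$ or for~$\tau$.

We first pass to a standard Borel space. The involutions define an
action on $E$ of $D = \Z / 2 \Z * \Z / 2 \Z$. Let $D$ act on
$Y = \{ 1, 2, \ldots, n \}^D$ by $(v y) (w) = y (w v)$, and define an
equivariant Borel map $J \colon E \to Y$ by $J (\gm) (w) = j (w \gm)$.
Make $Y$ a graph by joining $y$ to each of $\sm y$ and $\tau y$ which is
different from~$y$. Its components are paths, possibly infinite, and
cycles. The cycles are even, since their edges alternate between $\sm$
and~$\tau$. Paired elements of $E$ have different values of~$j$, so $J$
sends them to adjacent vertices. It is therefore enough to find random
disjoint independent Borel sets $Y_0, Y_1 \subset Y$ which cover each
vertex with probability at least $1 - \ep$, and to take their inverse
images.

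Choose $\dt \in (0, 1)$ and $l \in \N$ with
$\dt + 2 (1 - \dt)^l \leq \ep$. Fix a finite Borel coloring of $Y$ in
which distinct vertices at distance at most $2 l$ have different colors.
Delete the color classes independently, each with probability~$\dt$.
In the remaining graph, keep only the components with at most $2 l$
vertices. Each of these is bipartite and has a unique vertex of least
color. Put a kept vertex in $Y_0$ or $Y_1$ according to the parity of
its distance from that vertex. These sets are Borel and independent.
If $y$ is not kept, then either $y$ was deleted, or one of the at most
two simple paths of length $l$ starting at $y$ has no deleted vertex.
The vertices of such a path have distinct colors. So $y$ fails to be
kept with probability at most $\dt + 2 (1 - \dt)^l$.
\end{proof}

\begin{prp}\label{P:Konig}
Let $f \in \cB (G)$ and let $\ep > 0$. Then $f = \sum_{j = 1}^n f_j$ for
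some $f_1, f_2, \ldots, f_n \in \cB (G)$, each supported on a bisection,
with $\sum_{j = 1}^n \| f_j \|_{\I} \leq \| f \|_I + \ep$.
\end{prp}

\begin{proof}
Let $\| f \|_{\mathrm{b}}$ be the infimum of $\sum_j \| f_j \|_{\I}$
over all such decompositions. This is a finite seminorm. If
$|f| \leq |g|$, then $\| f \|_{\mathrm{b}} \leq \| g \|_{\mathrm{b}}$,
as one sees on multiplying a decomposition of $g$ by $f / g$.

We claim that if $g \in \cB (G)$ has nonnegative integer values and
$\| g \|_I \leq 2^k$, then $\| g \|_{\mathrm{b}} \leq 2^k$. For $k = 0$,
the function $g$ is the characteristic function of a bisection. Let
$k \geq 1$ and assume the claim for $k - 1$. Write $g = 2 g' + 1_E$, with
$E$ the set where $g$ is odd. Apply Lemma~\ref{L:Split} with tolerance
$\dt$, and set $g_i^{\om} = g' + 1_{E_i^{\om}}$. Then
$R g_i^{\om} \leq \lceil \frac{1}{2} R g \rceil \leq 2^{k - 1}$, and
likewise for~$S$. Thus $\| g_i^{\om} \|_{\mathrm{b}} \leq 2^{k - 1}$.
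Since
\[
g \leq {\mathbb{E}}_{\om} (g_0^{\om} + g_1^{\om}) + \dt 1_E,
\]
we get $\| g \|_{\mathrm{b}} \leq 2^k + \dt \| 1_E \|_{\mathrm{b}}$.
Letting $\dt \to 0$ proves the claim.

Now suppose $\| f \|_I \leq 1$, and let $E$ be the set where $f \neq 0$.
Then $|f| \leq 2^{-k} \lfloor 2^k |f| \rfloor + 2^{-k} 1_E$, so
$\| f \|_{\mathrm{b}} \leq 1 + 2^{-k} \| 1_E \|_{\mathrm{b}}$ for
all~$k$. Hence $\| f \|_{\mathrm{b}} \leq 1$.
\end{proof}

The pieces $f_j$ are only Borel, so we will work in the second dual.

\begin{lem}\label{L:Bidual}
Let $A$ be the Hausdorff completion of $C_c (G, \cL)$ in a
submultiplicative seminorm dominated by $\| \cdot \|_I$. Then the
canonical map $C_c (G, \cL) \to A$ extends to a homomorphism
$\iota \colon \cB (G, \cL) \to A^{**}$ such that
$\| \iota (a) \| \leq \| a \|_{\I}$ whenever $a$ is supported on a
bisection.
\end{lem}

\begin{proof}
Let $\ph \in A^*$, and let $U$ be an open bisection with a
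trivialization of $\cL |_U$. On $C_c (U, \cL)$, the functional $\ph$ is
integration against a regular complex measure $\nu_U$ of norm at most
$\| \ph \|$. For $a \in \cB (G, \cL)$ vanishing off~$U$, set
$\iota (a) (\ph) = \int a \, d \nu_U$. This is independent of the
trivialization and of~$U$, because two choices $U$ and $U'$ give the
same functional on $C_c (U \cap U', \cL)$. Cutting sections into Borel
pieces now extends $\iota$ to a well defined linear map.

To check multiplicativity, we may assume that $a$ and $b$ vanish off
such bisections $U$ and~$V$. Give $U V$ the product trivialization, and
identify $U$, $V$, and $U V$ with $s (U)$, $r (V)$, and
$s (U) \cap r (V)$. Convolution becomes pointwise multiplication. For
$x \in C_c (U, \cL)$, the measure on $V$ associated with the functional
$y \mapsto \ph (x y)$ is $x \nu_{U V}$. So $\iota (b)$ takes the value
$\int x b \, d \nu_{U V}$ on this functional. As a function of~$x$, this
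value is given on $U$ by the measure $b \nu_{U V}$. Therefore
\[
[\iota (a) \iota (b)] (\ph) = \int a b \, d \nu_{U V}
 = \iota (a b) (\ph).
\]

Finally, let $a$ be supported on a Borel bisection~$E$. Partition $E$
into finitely many Borel sets $E_j$, contained in open bisections $U_j$
over which $\cL$ is trivial. To estimate $\iota (a) (\ph)$, we may assume
by regularity that the $E_j$ are compact. Their ranges are then disjoint
compact subsets of~$X$, and so are their sources. Thus we can shrink the
$U_j$ to have disjoint ranges and disjoint sources. Their union is an
open bisection over which $\cL$ is trivial, whence
$| \iota (a) (\ph) | \leq \| a \|_{\I} \| \ph \|$.
\end{proof}

\section{Amenability of $\Fr{p} (G, \cL)$}\label{S:Amen}

In this section we prove that amenability of the groupoid and of the
algebra are equivalent. For a precompact open bisection $V$ and
$f \in \cB (G)$, set
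\[
\Delta_V f = 1_V * f - 1_{r (V)} * f.
\]
Thus $(\Delta_V f) (\gm) = f (g^{-1} \gm) - f (\gm)$ if $g \in V$ and
$r (g) = r (\gm)$, and $(\Delta_V f) (\gm) = 0$ if
$r (\gm) \notin r (V)$. The next lemma is the main step.

\begin{lem}\label{L:TwoSided}
Let $G$ be amenable, let $V_1, V_2, \ldots, V_n$ be precompact open
bisections, and let $N \in \N$. Then there is $k \in \cB (G)$ such that
$\| k \|_I \leq 1 + \frac{1}{N}$ and, for $j = 1, 2, \ldots, n$,
\[
| R k - 1 | \leq \tfrac{1}{N} {\mbox{ on $r (V_j)$}}
\qquad {\mbox{and}} \qquad
\| \Delta_{V_j} k \|_I \leq \tfrac{2}{N}.
\]
\end{lem}

\begin{proof}
Let $K$ be a compact set containing all the $V_j$, and let $m$ be a
$(K, \, n^{-1} N^{-2})$-mean. Set
\[
f = m + N \sum_{j = 1}^n | \Delta_{V_j} m |.
\]
Then $R f \leq 1 + \frac{1}{N}$. Define $P \in \cB (G)$ by
\[
P (\bt) = \frac{f (\bt^{-1})}{(S f) (r (\bt))},
\]
with $P (\bt) = 0$ when the denominator, and hence the numerator, is
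zero. Then $0 \leq P \leq 1$, and $(R P) (z) = 1$ whenever
$(S f) (z) > 0$. So for $0 \leq h \leq f$ we have
\[
R (h * P) (z) = \sum_{\af \in G^z} h (\af) (R P) (s (\af)) = (R h) (z).
\]
On the other hand,
\[
S (f * P) (z) = \sum_{\bt \in G_z} (S f) (r (\bt)) P (\bt)
 = \sum_{\bt \in G_z} f (\bt^{-1}) = (R f) (z).
\]
It follows that $\| f * P \|_I \leq 1 + \frac{1}{N}$.

Take $k = m * P$. Then $R k = R m$ and $0 \leq k \leq f * P$. By
associativity,
\[
| \Delta_{V_j} k | = | (\Delta_{V_j} m) * P |
 \leq | \Delta_{V_j} m | * P \leq \tfrac{1}{N} f * P.
\]
All the assertions follow.
\end{proof}

We now give a meaning to
$\sum_{\gm} f (\gm) \, \dt_{\gm} \otimes \dt_{\gm^{-1}}$.

\begin{lem}\label{L:T}
Let $A$ and $\iota$ be as in Lemma~\ref{L:Bidual}. Then there is a
linear map $T \colon \cB (G) \to (A \pt A)^{**}$ such that, for all
$f \in \cB (G)$:
\begin{enumerate}
\item\label{L:T1}
$\| T (f) \| \leq \| f \|_I$.
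\item\label{L:T2}
$\pi^{**} (T (f)) = \iota (R f)$.
\item\label{L:T3}
If $U$ is an open bisection, $c \in C_c (U, \cL)$, and $V$ is the set
where $c \neq 0$, then $c T (f) - T (f) c = T (\Delta_V f) c$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $(A \pt A)^*$ with the bounded bilinear forms $B$ on~$A$.
As in~\cite{GLW}, for $\xi, \et \in A^{**}$ define
$\xi \boxtimes \et \in (A \pt A)^{**}$ by
\[
(\xi \boxtimes \et) (B) = \xi \big( x \mapsto \et (B (x, \cdot)) \big).
\]
Directly from the definitions,
$\| \xi \boxtimes \et \| \leq \| \xi \| \cdot \| \et \|$,
$\pi^{**} (\xi \boxtimes \et) = \xi \et$, and, for $c \in A$,
$c (\xi \boxtimes \et) = (c \xi) \boxtimes \et$ and
$(\xi \boxtimes \et) c = \xi \boxtimes (\et c)$.

Direct the finite Borel partitions ${\mathcal{P}}$ of $X$ by refinement,
and fix an ultrafilter containing all tails. For
$a, b \in \cB (G, \cL)$, define $a \odot b$ to be the weak* limit along
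this ultrafilter of
\[
\sum_{Q \in {\mathcal{P}}} \iota (a 1_Q) \boxtimes \iota (1_Q b).
\]
This sum is the average of $\iota (a h) \boxtimes \iota (h b)$ over all
functions $h \colon X \to \{ 1, -1 \}$ which are constant on the members
of~${\mathcal{P}}$. So its norm is at most $\| a \|_{\I} \| b \|_{\I}$
when $a$ and $b$ are supported on bisections. By linearity, the limit
exists in general. For $c \in C_c (G, \cL)$ we have
\[
c (a \odot b) = (c a) \odot b, \qquad
(a \odot b) c = a \odot (b c), \qquad
\pi^{**} (a \odot b) = \iota (a b).
\]
Moreover, for every bounded Borel function $h$ on~$X$,
\begin{equation}\label{E:Bal}
(a h) \odot b = a \odot (h b).
\end{equation}
Indeed, if $h$ is simple then the two sums agree for all sufficiently
fine~${\mathcal{P}}$, and the general case follows by uniform
approximation.

Suppose $f$ vanishes off a precompact Borel bisection~$E$. Choose
$u \in \cB (G, \cL)$ with $|u| = 1_E$, and set
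\[
T (f) = (f \cdot u) \odot u^*.
\]
Any other choice has the form $u h$ with $|h| = 1$, and gives the same
value by~(\ref{E:Bal}). If $E$ is the disjoint union of $E_1$ and~$E_2$,
then $s (E_1) \cap s (E_2) = \varnothing$, so (\ref{E:Bal}) also gives
$T (f) = T (1_{E_1} \cdot f) + T (1_{E_2} \cdot f)$. By passing to common
refinements, we see that $T$ extends to a well defined linear map
on~$\cB (G)$. For $f$ supported on a bisection,
$\| T (f) \| \leq \| f \|_{\I}$ and $(f \cdot u) u^* = R f$. Now
(\ref{L:T1}) follows from Proposition~\ref{P:Konig}, and (\ref{L:T2}) by
linearity.

It suffices to prove~(\ref{L:T3}) for $f$, $E$, and $u$ as above. Set
$a = f \cdot u$. Let $w = c / |c|$ on $V$ and $w = 0$ elsewhere. Then
$h = w^* c$ is a function on~$X$, and $w h = c$. Define $h'$ by
$h' (s (\gm)) = h (r (\gm))$ for $\gm \in E$, and $h' = 0$ off $s (E)$.
Then $u^* h = h' u^*$ and $a h' = h a$. We have $| w u | = 1_{V E}$ and
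$(1_V * f) \cdot (w u) = w a$. Therefore
\[
T (1_V * f) c = (w a) \odot (u^* w^* c) = (w a) \odot (h' u^*)
 = (w h a) \odot u^* = c T (f).
\]
Also $T (f - 1_{r (V)} * f) c = 0$, because a section $v$ supported on
arrows with range outside $r (V)$ satisfies $v^* c = 0$. Thus
$T (1_{r (V)} * f) c = T (f) c$, and (\ref{L:T3}) follows.
\end{proof}

\begin{thm}\label{T:Amen}
Let $(G, \cL)$ be a twisted \'etale groupoid. Let $A$ be the Hausdorff
completion of $C_c (G, \cL)$ in a submultiplicative seminorm
$\| \cdot \| \leq \| \cdot \|_I$.
\begin{enumerate}
\item\label{T:Amen1}
If $G$ is amenable, then $A$ is $1$-amenable.
\item\label{T:Amen2}
If $A$ is amenable and $\| \cdot \| \geq \| \cdot \|_{(p)}$ for some
$p \in [1, \I]$, then $G$ is amenable.
\end{enumerate}
\end{thm}

\begin{proof}
We prove~(\ref{T:Amen1}). Lemma~\ref{L:TwoSided} gives a net $(k_i)$,
indexed by the pairs consisting of a finite set of precompact open
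bisections and an integer~$N$. By Lemma~\ref{L:T}(\ref{L:T1}), the net
$(T (k_i))$ has a weak* cluster point $M$ with $\| M \| \leq 1$. Let $c$
and $V$ be as in Lemma~\ref{L:T}(\ref{L:T3}). Then
\[
\| c T (k_i) - T (k_i) c \|
 \leq \| \Delta_V k_i \|_I \| c \|_{\I} \to 0
\]
and
\[
\| \pi^{**} (T (k_i)) c - c \|
 = \| \iota ( (R k_i - 1) c ) \|
 \leq \| c \|_{\I} \sup_{r (V)} | R k_i - 1 | \to 0.
\]
So $c M = M c$ and $\pi^{**} (M) c = c$. The elements $c$ span a dense
subspace of~$A$, so $M$ is a virtual diagonal.

We prove~(\ref{T:Amen2}). For $a, b \in C_c (G, \cL)$, define
$\Phi (a \otimes b) \in \cB (G)$ by
\[
\Phi (a \otimes b) (\gm) = a (\gm) b (\gm^{-1})
 \in \cL_{r (\gm)} = \C.
\]
H\"older's inequality and~(\ref{E:RowCol}) give
$R | \Phi (a \otimes b) | \leq \| a \| \cdot \| b \|$. Hence, for all
$M \in C_c (G, \cL) \otimes C_c (G, \cL)$,
\begin{equation}\label{E:Phi}
R | \Phi (M) | \leq \| M \|_{A \pt A}
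\qquad {\mbox{and}} \qquad
R \Phi (M) = \pi (M) |_X.
\end{equation}

Let $K \subset G$ be compact and let $\ep > 0$. Choose finitely many
elements $u \in C_c (G, \cL)$, each supported on a bisection and with
$\| u \|_{\I} = 1$, such that at each point of $K$ one of them has
modulus one. By amenability and density, there is $M$ as above with
$\| u M - M u \| \leq \ep$ and $\| \pi (M) u - u \| \leq \ep$ for each of
these~$u$. Set $m_0 = \Phi (M)$. Let $g \in K$, and choose $u$ with
$| u (g) | = 1$. For $\gm \in G^{r (g)}$ we have
\[
\Phi (u M u^*) (\gm) = m_0 (g^{-1} \gm)
\qquad {\mbox{and}} \qquad
\Phi (M u u^*) (\gm) = m_0 (\gm).
\]
So (\ref{E:Phi}) gives
$\sum_{\gm \in G^{r (g)}} | m_0 (g^{-1} \gm) - m_0 (\gm) | \leq \ep$.
Evaluating $\pi (M) u - u$ at $g$ gives
$| (R m_0) (r (g)) - 1 | \leq \ep$.

Set $t = \max (R | m_0 |, \, 1)$ and $m = | m_0 | / (t \circ r)$. Then
$R m \leq 1$. For $g \in K$ we have $(R m) (r (g)) \geq 1 - \ep$ and
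$| t (r (g)) - t (s (g)) | \leq \ep$, whence
\[
\sum_{\gm \in G^{r (g)}} | m (g^{-1} \gm) - m (\gm) |
 \leq \frac{\ep}{t (r (g))}
   + t (s (g)) \left| \frac{1}{t (s (g))} - \frac{1}{t (r (g))} \right|
 \leq 2 \ep.
\]
Thus $m$ is a $(K, 2 \ep)$-mean.
\end{proof}

\begin{cor}\label{C:Amen}
Let $(G, \cL)$ be a twisted \'etale groupoid and let $p \in [1, \I]$.
Let $A$ be either $\Fr{p} (G, \cL)$ or $F_I (G, \cL)$. Then the
following are equivalent:
\begin{enumerate}
\item $G$ is amenable.
\item $A$ is amenable.
\item $A$ is $1$-amenable.
\end{enumerate}
\end{cor}

\begin{proof}
Both parts of Theorem~\ref{T:Amen} apply to~$A$.
\end{proof}

The same holds for the full algebra $F^p (G, \cL)$ of~\cite{BKM1}, whose
norm lies between these two.

\begin{rmk}\label{R:Cts}
If $G$ is Hausdorff, the function $m$ constructed in the last part of
the proof of Theorem~\ref{T:Amen} is in $C_c (G)$. Applying both parts
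of that theorem, we see that Definition~\ref{D:Mean} is equivalent to
topological amenability. If also $X$ is compact, we can take
$K \supset X$ and divide by $(R m) \circ r$, to arrange that $R m = 1$.
For general~$G$, the case $p = 2$ of Corollary~\ref{C:Amen}, together
with \cite{Cn, Hg}, shows that Definition~\ref{D:Mean} is equivalent to
nuclearity of $C^*_{\mathrm{r}} (G)$.
\end{rmk}

\begin{exa}
Let $p \in [1, \I)$. The reduced $L^p$~crossed product of an action of a
discrete group on a locally compact Hausdorff space is the algebra of
the transformation groupoid. So it is amenable if and only if the action
is amenable. The $l^p$~uniform Roe algebra of a discrete metric space of
bounded geometry is the algebra of its coarse groupoid~\cite{CD}. That
groupoid is amenable exactly when the space has property~A~\cite{STY}.
So the algebra is amenable if and only if the space has property~A.
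\end{exa}

\section{Pure infiniteness with the best constant}\label{S:PI}

From now on, $G$ is Hausdorff, $X$ is compact, $p \in [1, \I)$, and
$\| \cdot \|$ is the norm of $\Fr{p} (G, \cL)$. In this section we give
a sufficient condition for $1$-pure infiniteness. Recall that $G$ is
\emph{topologically free} if there is no nonempty open subset of
$G \setminus X$ on which $r = s$.

\begin{dfn}
A unital Banach algebra $A \not\cong \C$ is \emph{$1$-purely infinite}
if for every nonzero $a \in A$ and every $\ep > 0$ there are
$x, y \in A$ with $x a y = 1$ and
$\| x \| \cdot \| y \| < (1 + \ep) \| a \|^{-1}$.
\end{dfn}

\begin{dfn}\label{D:Comp}
We call $(G, \cL)$ \emph{totally compressible} if for every nonempty
open set $U \subset X$ there is an open set $W \subset G$ such that
$s (W) = X$, $r (W) \subset U$, the map $r |_W$ is injective, and
$\cL |_W$ is trivial.
\end{dfn}

\begin{rmk}\label{R:Comp}
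For the trivial twist, the condition on $U$ is the subequivalence
$X \prec_G U$ of Ma and Wu; see Section~2 of~\cite{LMW}. If $X$ has more
than one point, total compressibility therefore means that $G$ is
minimal, has no invariant probability measure, and has groupoid strict
comparison in their sense.
\end{rmk}

\begin{lem}\label{L:Norm}
Let $W \subset G$ be a set on which $r$ is injective. Let
$x, y \in C_c (G, \cL)$ vanish off $W^{-1}$ and $W$ respectively. Then
$\| x \| = \sup_z \| x |_{G^z} \|_q$ and
$\| y \| = \sup_z \| y |_{G_z} \|_p$.
\end{lem}

\begin{proof}
The rows of $\ld_z (x)$ have disjoint supports, and so do the columns of
$\ld_z (y)$. This gives the upper bounds. The lower bounds
are~(\ref{E:RowCol}).
\end{proof}

The usual use of topological freeness, as in the pinching lemma
of~\cite{BKM2}, cuts an element down to its restriction to~$X$, which
may have much smaller norm. We avoid the loss by first moving a vector
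which almost norms the element to a single point.

\begin{lem}\label{L:Local}
Let $G$ be topologically free, let $a \in C_c (G, \cL)$, and let
$0 < t < \| a \|$. Then there are $x, y \in C_c (G, \cL)$ with
$\| x \| \leq t^{-1}$ and $\| y \| \leq 1$ such that $x a y$ is in
$C (X)$ and is equal to~$1$ on a nonempty open set.
\end{lem}

\begin{proof}
Choose $z_0 \in X$ and a finite set $F \subset G_{z_0}$ such that the
compression of $\ld_{z_0} (a)$ to $l^p (F, \cL)$ has norm greater
than~$t$. For $\gm \in F$, choose pairwise disjoint open bisections
$U_{\gm} \ni \gm$, and $u_{\gm} \in C_c (U_{\gm}, \cL)$ with
$\| u_{\gm} \|_{\I} = | u_{\gm} (\gm) | = 1$. In the basis
$(u_{\gm} (\gm))_{\gm \in F}$, the compression has entries
$(u_{\gm}^* a u_{\et}) (z_0)$. So there are unit vectors
$\zeta \in l^q (F)$ and $\xi \in l^p (F)$ such that, with
\[
x_0 = \sum_{\gm \in F} \zeta_{\gm} u_{\gm}^*, \qquad
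y_0 = \sum_{\gm \in F} \xi_{\gm} u_{\gm}, \qquad
b = x_0 a y_0,
\]
we have $| b (z_0) | > t$.

Let $C = \bigcup_{\gm} \supp (u_{\gm})$, and let $K$ be the compact set
$(\supp (b) \cup C^{-1} C) \setminus X$. Cover $K$ by finitely many
compact subsets of open bisections in $G \setminus X$. Topological
freeness then shows that the set of $z$ with
$K \cap G^z \cap G_z \neq \varnothing$ is closed and nowhere dense.
Choose $z_1$ outside it with $| b (z_1) | > t$. By compactness of~$K$,
there is an open neighborhood $V \subset X$ of $z_1$ on which $|b| > t$
and such that no arrow of $K$ has both range and source in~$V$. In
particular, $r$ is injective on $W = C \cap s^{-1} (V)$: if
$\af, \bt \in W$ have the same range, then $\af^{-1} \bt$ must be a
unit.

Choose $h \in C_c (V)$ with $0 \leq h \leq 1$ and $h = 1$ near~$z_1$.
Define $k \in C_c (V)$ by $k (z) = h (z) / b (z)$, and set $x = k x_0$
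and $y = y_0 h$. Lemma~\ref{L:Norm} gives $\| x \| \leq t^{-1}$ and
$\| y \| \leq 1$. By the choice of~$V$, the element $x a y = k b h$
vanishes off~$X$, so it is equal to~$h^2$.
\end{proof}

\begin{thm}\label{T:PI}
Let $G$ be a topologically free Hausdorff \'etale groupoid with compact
unit space, not a single point. Suppose $(G, \cL)$ is totally
compressible. Then $\Fr{p} (G, \cL)$ is $1$-purely infinite for every
$p \in [1, \I)$.
\end{thm}

\begin{proof}
First let $a \in C_c (G, \cL)$ and $0 < t < \| a \|$. Take $x$ and $y$
from Lemma~\ref{L:Local}, with $x a y = 1$ on the nonempty open set~$U$.
Let $W$ be as in Definition~\ref{D:Comp}, and let $w$ be a continuous
section of modulus one over~$W$. Since $s (W) = X$ is compact, there is
a nonnegative $g \in C_c (W)$ with $S (g^p) > 0$ everywhere. After
normalizing, $S (g^p) = 1$. If $p > 1$, set $g' = g^{p - 1}$. If $p = 1$,
choose $g' \in C_c (W)$ with $0 \leq g' \leq 1$ and $g' = 1$ on
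$\supp (g)$. Set $x_1 = (g' \cdot w)^*$ and $y_1 = g \cdot w$. Then
$\| x_1 \| \leq 1$ and $\| y_1 \| \leq 1$ by Lemma~\ref{L:Norm}. Using
first $r (W) \subset U$ and then injectivity of $r |_W$, we get
\[
(x_1 x) a (y y_1) = x_1 y_1 = S (g' \cdot g) = 1,
\]
and $\| x_1 x \| \cdot \| y y_1 \| \leq t^{-1}$.

Now let $a$ be an arbitrary element of norm one, and let
$0 < \dt < \frac{1}{2}$. Choose $a_0 \in C_c (G, \cL)$ with
$\| a - a_0 \| < \dt$. We have just found $x$ and $y$ with $x a_0 y = 1$
and $\| x \| \cdot \| y \| \leq (1 - \dt)^{-1}$. Then
$\| x a y - 1 \| \leq \dt (1 - \dt)^{-1} < 1$. So $x' = (x a y)^{-1} x$
satisfies $x' a y = 1$ and
$\| x' \| \cdot \| y \| \leq (1 - 2 \dt)^{-1}$.
\end{proof}

\begin{prp}\label{P:Cons}
Let $A$ be a $1$-purely infinite Banach algebra.
\begin{enumerate}
\item
Every ultrapower of $A$ is $1$-purely infinite, and hence simple.
\item
If $\ps$ is a nonzero continuous homomorphism from $A$ to a Banach
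algebra, then $\| \ps (a) \| \geq \| \ps \|^{-2} \| a \|$ for all
$a \in A$.
\end{enumerate}
\end{prp}

Qualitative forms of both statements are in Section~2 of~\cite{DH}.

\begin{proof}[Proof of Proposition~\ref{P:Cons}]
For~(1), represent an element of norm one by a family of elements of
norm one, and factor in each coordinate with $\| x \| = \| y \|$.
For~(2), note that $\ps (1)$ is a nonzero idempotent. So $x a y = 1$
implies
$1 \leq \| \ps \|^2 \| x \| \cdot \| y \| \cdot \| \ps (a) \|$.
\end{proof}

\begin{cor}\label{C:Cuntz}
Let $d \in \{ 2, 3, 4, \ldots \}$ and let $p \in [1, \I)$. Then
$\OP{d}{p}$ is $1$-amenable and $1$-purely infinite. Its ultrapowers are
purely infinite and simple, and every nonzero contractive homomorphism
from $\OP{d}{p}$ to a Banach algebra is isometric.
\end{cor}

\begin{proof}
Let $X = \{ 1, 2, \ldots, d \}^{\N}$. The Cuntz groupoid $G_d$ consists
of the triples $(\af z, \, l (\af) - l (\bt), \, \bt z)$, where
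$z \in X$, and $\af$ and $\bt$ are finite words, of lengths $l (\af)$
and $l (\bt)$. It is well known to be Hausdorff, amenable, and
topologically free. Its locally constant compactly supported functions
form the Leavitt algebra, and are dense in $C_c (G_d)$ for the $I$-norm.
For $p \neq 2$, each $\ld_z$ is a spatial representation of this
algebra, and by Theorem~8.7 of~\cite{Ph1} all spatial representations
give the norm of $\OP{d}{p}$. So $\Fr{p} (G_d) = \OP{d}{p}$, as is also
standard for $p = 2$. (See also~\cite{GL}.) A nonempty open set
$U \subset X$ contains a cylinder $\af X$, and
$W = \{ (\af z, l (\af), z) \colon z \in X \}$ is as required in
Definition~\ref{D:Comp}. Now apply Corollary~\ref{C:Amen},
Theorem~\ref{T:PI}, and Proposition~\ref{P:Cons}.
\end{proof}

\section{Characterization of purely infinite amenable
algebras}\label{S:Char}

We now prove that, for amenable $G$ and $p \neq 2$, the hypotheses of
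Theorem~\ref{T:PI} are necessary. The idea is that an almost isometric
factorization of the identity on $l^p$ has almost disjoint columns, and
that amenability lets us choose their supports continuously. The first
lemma is a variant of Dor's disjointification lemma~\cite{Dr}. For
$p \neq 2$, set
\[
\kappa = 1 + \left| \tfrac{1}{p} - \tfrac{1}{2} \right|^{-1}.
\]

\begin{lem}\label{L:Dor}
Let $p \in [1, \I) \setminus \{ 2 \}$, let $x$ and $y$ be contractions
on $l^p (\Lambda)$, and set $w (j, i) = | x (i, j) y (j, i) |$. Let
$F \subset \Lambda$ be finite and let $\theta > 0$. Suppose that for
$i \in F$ the function $w (\cdot, i)$ has finite support and
$\sum_j w (j, i) \geq \theta$. Then there is
$\ph \colon \Lambda \times F \to [0, 1]$ such that
\[
\sum_{i \in F} \ph (j, i) \leq 1 {\mbox{ for $j \in \Lambda$}}
\qquad {\mbox{and}} \qquad
\sum_{j \in \Lambda} \ph (j, i) w (j, i) \geq \theta^{\kappa}
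  {\mbox{ for $i \in F$}}.
\]
\end{lem}

\begin{proof}
By the minimax theorem, it suffices to show that
$\sum_j \max_i t_i w (j, i) \geq \theta^{\kappa}$ for every probability
vector $t$ on~$F$. Shrinking~$F$, we may assume that all $t_i$ are
positive. For $j \in \Lambda$, define vectors indexed by $F$ by
\[
\xi_j (i) = t_i^{1/q} | x (i, j) |, \qquad
\et_j (i) = t_i^{1/p} | y (j, i) |, \qquad
\zeta_j (i) = \xi_j (i) \et_j (i) = t_i w (j, i).
\]
Let $\rho \in (0, 1)$ be given by
$\frac{1}{\rho} = 1 + \big| \frac{1}{p} - \frac{1}{2} \big|$. We claim
that $\sum_j \| \zeta_j \|_{\rho} \leq 1$.

Suppose $p > 2$. The rows of $x$ have $l^q$~norm at most~$1$, so
$\sum_j \| \xi_j \|_q^q \leq 1$. With independent random signs $\ep_i$,
and using $p \geq 2$ at the first step,
\[
\sum_j \| \et_j \|_2^p
 \leq \sum_j {\mathbb{E}}
     \Big| \sum_i \ep_i t_i^{1/p} y (j, i) \Big|^p
 = {\mathbb{E}} \Big\| y \Big( \sum_i \ep_i t_i^{1/p} \dt_i \Big)
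      \Big\|_p^p
 \leq 1.
\]
Since $\frac{1}{\rho} = \frac{1}{q} + \frac{1}{2}$, two applications of
H\"older's inequality give
$\sum_j \| \zeta_j \|_{\rho} \leq \sum_j \| \xi_j \|_q \| \et_j \|_2
 \leq 1$.
For $1 < p < 2$, apply this case to the transposes of $y$ and $x$
on~$l^q (\Lambda)$. For $p = 1$, we have
$\| \xi_j \|_2 \leq \sum_i | x (i, j) | \leq 1$,
$\sum_j \| \et_j \|_1 \leq 1$, and
$\| \zeta_j \|_{\rho} \leq \| \xi_j \|_2 \| \et_j \|_1$. The claim is
proved.

Using H\"older's inequality once more,
\[
\theta \leq \sum_j \| \zeta_j \|_1
 \leq \sum_j \| \zeta_j \|_{\rho}^{\rho} \| \zeta_j \|_{\I}^{1 - \rho}
 \leq \Big( \sum_j \| \zeta_j \|_{\I} \Big)^{1 - \rho}.
\]
Since $(1 - \rho)^{-1} = \kappa$, this is the required inequality.
\end{proof}

\begin{lem}\label{L:Disj}
Let $G$ be amenable, let $p \in [1, \I) \setminus \{ 2 \}$, and let
$\dt \in (0, 1)$. Then there is $\theta < 1$ with the following
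property. Whenever $x, y \in C_c (G, \cL)$ have norm at most~$1$ and
$| (x y) (z) | \geq \theta$ for all $z \in X$, there is an open set
$W \subset G$ on which $r$ is injective and $y$ is nowhere zero, such
that $\| y |_{W \cap G_z} \|_p \geq 1 - \dt$ for all $z \in X$.
\end{lem}

\begin{proof}
Choose $\theta \in (0, 1)$ and $\ep \in \big( 0, \frac{1}{3} \big)$ with
$3 (\theta^{\kappa} - \ep) - 2 \geq 1 - \dt$. Set
$w (\gm) = | x (\gm^{-1}) | \cdot | y (\gm) |$. Then
$\theta \leq S w \leq 1$, by the hypothesis and~(\ref{E:RowCol}). Let
$K = \supp (w)$ and $n = \max_z \card (K \cap G^z)$. By
Remark~\ref{R:Cts}, there is a $(K, \ep / n)$-mean $m \in C_c (G)$ with
$R m = 1$.

We claim that there is a nonnegative continuous compactly supported
function $\ps$ on the space $G^{(2)}$ of composable pairs such that:
\begin{enumerate}
\item\label{Ps1}
$\ps (\gm, \et) = 0$ if $w (\gm) = 0$.
\item\label{Ps2}
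$\sum_{\gm \et = \bt} \ps (\gm, \et) \leq 1$ for all $\bt \in G$.
\item\label{Ps3}
$\sum_{\gm \in G_{r (\et)}} \ps (\gm, \et) w (\gm)
 \geq \theta^{\kappa} - \ep$ for all $\et \in \supp (m)$.
\end{enumerate}
These conditions are convex, and each involves only one value of
$s (\et)$ at a time. Using a partition of unity in $s (\et)$, it is
therefore enough to meet them over a neighborhood of a given $z \in X$,
by a finite linear combination of characteristic functions of open sets
which are mapped homeomorphically onto that neighborhood by
$(\gm, \et) \mapsto s (\et)$.

Apply Lemma~\ref{L:Dor} to $\ld_z (x)$ and $\ld_z (y)$, with
$F = G_z \cap \supp (m)$, getting~$\ph_z$. The weight at
$(\gm \et, \et)$ in that lemma is $w (\gm)$. Consider the finitely many
composable pairs $(\gm, \et)$ with $\et \in F$ and $w (\gm) > 0$. Using
open bisections, extend each $\et \in F$ to a continuous section
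$\et (z') \in G_{z'}$, and each such $\gm$ to a continuous section
$\gm (z') \in G_{r (\et (z'))}$, for $z'$ in a neighborhood $O$ of~$z$.
Put the constant weight $\ph_z (\gm \et, \et)$ on the open set
$\{ (\gm (z'), \et (z')) \colon z' \in O \}$. If $O$ is small enough,
then (\ref{Ps1}) holds by continuity of~$w$. So does~(\ref{Ps2}), because
$G$ is Hausdorff and hence products which differ at $z$ differ on~$O$.
By compactness of $\supp (m)$, we can also arrange that every element of
$\supp (m) \cap G_{z'}$ is one of the $\et (z')$, and then (\ref{Ps3})
holds by continuity of~$w$. This proves the claim.

Define $\ph \in C_c (G)$ by
\[
\ph (\gm) = \sum_{\et \in G^{s (\gm)}} m (\et) \ps (\gm, \et).
\]
Then $0 \leq \ph \leq 1$, and (\ref{Ps3}) gives
$S (\ph \cdot w) \geq \theta^{\kappa} - \ep$. By (\ref{Ps1}),
(\ref{Ps2}), and the choice of~$m$,
\begin{align*}
(R \ph) (z)
& = \sum_{\gm \in K \cap G^z} \sum_{\bt \in G^z}
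      m (\gm^{-1} \bt) \ps (\gm, \gm^{-1} \bt) \\
& \leq \sum_{\bt \in G^z} m (\bt)
   + \sum_{\gm \in K \cap G^z} \sum_{\bt \in G^z}
      | m (\gm^{-1} \bt) - m (\bt) |
  \leq 1 + \ep.
\end{align*}
Let $W$ be the open set where $\ph > \frac{2}{3}$. Since
$1 + \ep < \frac{4}{3}$, the map $r$ is injective on~$W$.
By~(\ref{Ps1}), $y$ is nowhere zero on~$W$. Finally,
$\ph \leq \frac{2}{3} + \frac{1}{3} 1_W$, so
\[
1 - \dt \leq 3 (\theta^{\kappa} - \ep) - 2
 \leq S (1_W \cdot w) (z) \leq \| y |_{W \cap G_z} \|_p,
\]
the last step by H\"older's inequality and~(\ref{E:RowCol}).
\end{proof}

\begin{thm}\label{T:Char}
Let $G$ be a Hausdorff \'etale groupoid with compact unit space, not a
single point. Let $\cL$ be a twist over~$G$, and let
$p \in [1, \I) \setminus \{ 2 \}$. Then the following are equivalent:
\begin{enumerate}
\item\label{T:Char1}
$\Fr{p} (G, \cL)$ is amenable and $1$-purely infinite.
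\item\label{T:Char2}
$G$ is amenable and topologically free, and $(G, \cL)$ is totally
compressible.
\end{enumerate}
\end{thm}

In particular, (\ref{T:Char1}) does not depend on $p \neq 2$. For
$p = 2$ it does not imply~(\ref{T:Char2}). The tensor product of
${\mathcal{O}}_2$ with an irrational rotation algebra is nuclear, purely
infinite, and simple, and purely infinite simple C*-algebras are
$1$-purely infinite~\cite{DH}. But this algebra comes from a twist over
$G_2 \times \Z^2$, which is not topologically free.

\begin{proof}[Proof of Theorem~\ref{T:Char}]
Corollary~\ref{C:Amen} and Theorem~\ref{T:PI} show that (\ref{T:Char2})
implies~(\ref{T:Char1}). Assume~(\ref{T:Char1}). Then $G$ is amenable by
Corollary~\ref{C:Amen}. Choose $\dt \in (0, 1)$ so small that, with
$\dt' = (1 - (1 - \dt)^p)^{1/p}$, we have $2^{-1/2} + \dt' < 1 - \dt$.
Let $\theta$ be as in Lemma~\ref{L:Disj}. Rescaling and approximating a
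factorization, we find for each $a \in C_c (G, \cL)$ of norm one
elements $x, y \in C_c (G, \cL)$ of norm at most~$1$ with
$| (x a y) (z) | \geq \theta$ for all $z \in X$.

Given a nonempty open set $U \subset X$, take $a \in C_c (U)$, and apply
Lemma~\ref{L:Disj} to $x$ and~$a y$. The resulting set $W$ satisfies
$s (W) = X$. Since $a y$ is nowhere zero on~$W$, we have
$r (W) \subset U$, and $\cL |_W$ is trivial. Thus $(G, \cL)$ is totally
compressible.

Suppose $G$ is not topologically free. Then there is a nonempty open
bisection $V \subset G \setminus X$ on which $r = s$. Choose
$u \in C_c (V, \cL)$ with $\| u \|_{\I} = 1$, and set $b = 1 + u$.
By~(\ref{E:RowCol}),
$\| b \| \geq \max (2^{1/p}, 2^{1/q}) \geq 2^{1/2}$. Take
$a = b / \| b \|$, and choose $x$ and $y$ as above. Apply
Lemma~\ref{L:Disj} to $x$ and~$a y$, getting~$W$, and to $x a$ and~$y$,
getting~$W'$. Fix $z \in X$, and set $\xi = y |_{G_z}$ and
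$\xi' = 1_{W'} \cdot \xi$. Then $\| \xi \|_p \leq 1$ and
$\| \xi - \xi' \|_p \leq \dt'$. For $\gm \in G_z$ we have
\[
(\ld_z (b) \xi') (\gm) = \xi' (\gm) + u (g) \xi' (g^{-1} \gm),
\]
where $g \in V$ has range $r (\gm)$, and the second term is absent if
there is no such~$g$. The arrows $\gm$ and $g^{-1} \gm$ are distinct and
have the same range, so at most one of them is in~$W'$. Thus the left
side is either zero or bounded in modulus by $| \xi' (\gm') |$, where
$\gm'$ is the unique element of $W' \cap G_z$ with range $r (\gm)$.
Since $r$ is injective on~$W$, different $\gm \in W$ give
different~$\gm'$. Hence $\| 1_W \cdot \ld_z (b) \xi' \|_p \leq 1$.
As $\ld_z (a) \xi = (a y) |_{G_z}$, we conclude that
\[
1 - \dt \leq \| 1_W \cdot \ld_z (a) \xi \|_p \leq 2^{-1/2} + \dt',
\]
contrary to the choice of~$\dt$.
\end{proof}

For ample groupoids, we can drop the control on the norms. Recall that a
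probability measure $\mu$ on $X$ is invariant if
$\int R f \, d \mu = \int S f \, d \mu$ for all $f \in \cB (G)$.

\begin{lem}\label{L:NoMeas}
Let $G$ be amenable, and suppose that $\Fr{p} (G, \cL)$ is purely
infinite. Then every invariant probability measure $\mu$ satisfies
$\mu (U) = 1$ for every nonempty open set $U \subset X$.
\end{lem}

\begin{proof}
Choose a nonzero $h \in C_c (U)$. By pure infiniteness and density,
there are $x, y \in C_c (G, \cL)$ with $\| x h y - 1 \| < 1$. Then
$\ld_z (h y)$ is injective for every~$z$. Set $K = \supp (h y)$, so that
$r (K) \subset U$. Comparing dimensions gives
$\card (F) \leq \card (K F)$ for every finite set $F \subset G_z$.

Let $\ep > 0$, let $n = \max_z \card (K \cap G^z)$, and let $m$ be a
$(K, \ep / n)$-mean with $R m = 1$. Define $m^+ \in \cB (G)$ by
\[
m^+ (\bt)
 = \max \big\{ m (\gm^{-1} \bt) \colon \gm \in K \cap G^{r (\bt)} \big\},
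\]
the maximum of the empty set being zero. Then
$R m^+ \leq (1 + \ep) 1_U$. For $t > 0$, if $F$ is the set where $m > t$
in~$G_z$, then $K F$ is the set where $m^+ > t$ in~$G_z$. Integrating
over $t$ gives $S m \leq S m^+$. Therefore
\[
1 = \int S m \, d \mu \leq \int S m^+ \, d \mu
  = \int R m^+ \, d \mu \leq (1 + \ep) \mu (U).
\]
Since $\ep$ is arbitrary, $\mu (U) = 1$.
\end{proof}

We need two results from the literature, both for a second countable
amenable Hausdorff \'etale groupoid~$G$. First, $\Fr{p} (G)$ is simple
if and only if $G$ is minimal and topologically free. This is proved
in~\cite{BKM2}, where the full and reduced algebras are identified using
Theorem~6.19 of~\cite{GL}. Second, if $G$ is also ample and minimal,
with compact unit space, then $G$ has groupoid strict comparison
(Theorem~B of~\cite{LMW}). When there is no invariant probability
measure, this says that $G$ is totally compressible, as in
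Remark~\ref{R:Comp}.

\begin{thm}\label{T:Ample}
Let $G$ be a second countable Hausdorff ample groupoid with compact unit
space, and let $p \in [1, \I)$. Then the following are equivalent:
\begin{enumerate}
\item\label{T:Ample1}
$\Fr{p} (G)$ is purely infinite, simple, and amenable.
\item\label{T:Ample2}
$\Fr{p} (G)$ is $1$-purely infinite and $1$-amenable.
\item\label{T:Ample3}
$G$ is amenable, minimal, and topologically free, and has no invariant
probability measure.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (\ref{T:Ample2}) implies~(\ref{T:Ample1}).
Assume~(\ref{T:Ample1}). Then $G$ is amenable by Corollary~\ref{C:Amen},
and hence minimal and topologically free by the first quoted result.
If $X$ were a single point, topological freeness would give
$\Fr{p} (G) = \C$. So $X$ contains two disjoint nonempty open sets, and
Lemma~\ref{L:NoMeas} excludes an invariant probability measure. This
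is~(\ref{T:Ample3}).

Assume~(\ref{T:Ample3}). Then $G$ is not a single point, and it is
totally compressible by the second quoted result. Theorem~\ref{T:PI} and
Corollary~\ref{C:Amen} give~(\ref{T:Ample2}).
\end{proof}

Ampleness cannot simply be omitted. Keuppens and Mart\'inez~\cite{KM}
construct a second countable Hausdorff \'etale groupoid with compact
unit space which satisfies~(\ref{T:Ample3}) but whose C*-algebra has a
nonzero finite projection. By Theorem~\ref{T:PI} it is not totally
compressible. By Theorem~\ref{T:Char}, none of its algebras
$\Fr{p} (G)$, for $p \in [1, \I)$, is $1$-purely infinite. We do not
know the answer to the following question.

\begin{qst}\label{Q:Last}
Let $G$ be an amenable Hausdorff \'etale groupoid with compact unit
space, and let $p \in [1, \I) \setminus \{ 2 \}$. If $\Fr{p} (G)$ is
purely infinite, must it be $1$-purely infinite?
\end{qst}

\end{document}
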